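\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[Derived categories with infinitely many forms]
{Derived categories of finite-dimensional algebras with infinitely many forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

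\begin{document}

\begin{abstract}
We construct infinitely many finite-dimensional real algebras which are pairwise not derived equivalent, but whose complexifications are all derived equivalent. The common complex derived category has a full strong exceptional collection of length~32. The construction works for every cyclic field extension of prime degree, in particular over every finite field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Answering a long-standing question, Lesieutre \cite{Le} found a smooth complex projective variety with infinitely many real forms. Surfaces with this property were then found by Dinh and Oguiso \cite{DO}, and rational surfaces by Dinh, Oguiso and Yu \cite{DOY}. In contrast, a finite-dimensional algebra has only finitely many real forms, by the theorem of Borel and Serre \cite{BS}, and it obviously has only finitely many forms over a finite field.

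In this paper we show that both finiteness statements for algebras fail when isomorphism is replaced by derived equivalence. Let $K/k$ be a cyclic extension of prime degree $\ell$, for example $\bC/\bR$ or $\mathbb F_{q^2}/\mathbb F_q$. We construct finite-dimensional $k$-algebras $\Lambda_1,\Lambda_2,\dots$ of finite global dimension, each with 16 simple modules, such that
\[
\Db(\Lambda_m\otimes_kK)\simeq\Db(\Lambda_n\otimes_kK),
\qquad
\Db(\Lambda_m)\not\simeq\Db(\Lambda_n)
\qquad\text{for all } m\ne n.
\]
This is Theorem~\ref{thm:main}. We know of no earlier example over any field. Complex rational surfaces have tilting bundles \cite{HP}, so the surfaces of \cite{DOY} are natural candidates over $\bR$. However, a real form need not inherit a tilting bundle. Moreover, the geometric constructions use scalars of infinite multiplicative order, which finite fields do not have.

Our algebras come from sheaves of gentle algebras on $\bP^1$. A gentle algebra determines a topological surface with a line field \cite{HKK,LP,OPS}. Line fields have an integer invariant in genus one which disappears in higher genus; this is due to Kawazumi \cite{Ka} and Lekili--Polishchuk \cite{LP}, and was seen for algebras by Amiot \cite{Am}. We apply this phenomenon to a covering of a torus by a surface of genus $\ell$. The category over $K$ depends only on the covering surface, while its form over $k$ remembers the torus. To recover the integer from the category we use a variant of the point objects of Bondal and Orlov \cite{BO}.

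\smallskip
All algebras are associative and unital, modules are right modules, and paths are composed from left to right. We write $\Db$ for the bounded derived category of finitely generated (or coherent) modules. Equivalences are linear over the ground field.

\section{Curves on a covering of a torus}\label{sec:curves}

Let $Q_0$ be the quiver with vertices $1,2,3,4$ and arrows
\[
a\colon 1\to2,\qquad u\colon 1\to4,\qquad v\colon 4\to 2,\qquad b,t\colon 2\to3 .
\]
It has no oriented cycles. The algebra $G_0=kQ_0/(at,\,vb,\,uv)$ is gentle. Its maximal nonzero paths, called \emph{threads}, are $ab$, $vt$ and $u$. They pass through the vertices $(1,2,3)$, $(4,2,3)$ and $(1,4)$, so every vertex lies on exactly two threads.

A \emph{letter} is a nonzero path of positive length, or its formal inverse. Each letter lies on a unique thread. A walk made of letters is \emph{reduced} if any two consecutive letters lie on different threads.

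Consider the ribbon graph whose vertices are the threads and whose edges are the vertices of $Q_0$, ordered along each thread. It is a subdivided theta graph with the same cyclic order at both trivalent vertices. Hence its thickening $\Sigma_0$ is a torus with one hole. This surface is homotopy equivalent to the graph $Q_0$.

By \cite[\S3]{HKK} and \cite[\S3]{LP}, the surface $\Sigma_0$ carries marked boundary intervals and a line field. The vertices of $Q_0$ become arcs, and the nonzero paths become boundary paths of degree zero between them. Write $w(\gamma)$ for the winding number of an immersed oriented closed curve with respect to a line field, counted in half-turns. We use the following standard facts, see \cite{Ch} and \cite[\S\S1,\,3]{LP}.

\smallskip
(1) A line field is determined up to homotopy by its winding numbers.

(2) The winding numbers of the boundary curves of a compact subsurface $F$ add up to $\pm2\chi(F)$.

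(3) With a suitable sign of the intersection form, the Dehn twist $T_c$ satisfies
\[
[T_c\delta]=[\delta]+\langle\delta,c\rangle[c],\qquad
w(T_c\delta)=w(\delta)+\langle\delta,c\rangle\,w(c).
\]

(4) The winding number of the curve given by a closed reduced walk is, up to sign, the number of direct letters minus the number of inverse letters.

\smallskip
Let $\Sigma'\to\Sigma_0$ be a connected double cover. It extends to an unramified cover of closed tori, so $\Sigma'$ is a torus $\mathbb T$ with two holes. Choose a homomorphism $H_1(\Sigma',\bZ)\to\bZ/\ell$ with values $1$ and $-1$ on the two boundary curves. It defines a cyclic cover
\[
p\colon\Sigma\to\Sigma'
\]
with a generator $\sigma$ of the deck group. The surface $\Sigma$ has two boundary components and Euler characteristic $-2\ell$. Thus it has genus $\ell\ge2$.

Pull back the arcs and the line field to $\Sigma'$ and $\Sigma$. Let $Q\to Q'\to Q_0$ be the corresponding coverings of quivers, and let $G$ be the quotient of $kQ$ by the lifted relations. This is a gentle algebra with surface $\Sigma$. Its quiver has $8\ell$ vertices and no oriented cycles, and $\sigma$ permutes the vertices freely. Again every vertex lies on exactly two threads.

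\begin{lemma}\label{lem:torus}
There is a primitive class $\alpha\in H_1(\mathbb T,\bZ)$ such that a simple closed curve in $\Sigma'$ has winding number zero if and only if its class in $H_1(\mathbb T,\bZ)$ is $\pm\alpha$.
\end{lemma}

\begin{proof}
Using a flat framing, regard the line field on $\Sigma_0$ as a map to $\bR\bP^1$, with class $\kappa_0\in H^1(\Sigma_0,\bZ)$. The boundary curve is null-homologous, so the line field extends over the hole. If $\kappa_0=0$, then all winding numbers are even. But the closed reduced walk $u\cdot v\cdot a^{-1}$ has winding number $\pm1$. Hence $\kappa_0\ne0$.

It follows that the line field on $\Sigma'$ extends to $\mathbb T$, with a class $\kappa\neq0$ in $H^1(\mathbb T,\bZ)$. A simple closed curve bounding a disc in $\mathbb T$ has winding number $\pm2$. Any other simple closed curve $\gamma$ is isotopic in $\mathbb T$ to a straight one. Its class is primitive and $w(\gamma)=\pm\kappa(\gamma)$. So we take for $\alpha$ a generator of $\ker\kappa$.
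\end{proof}

\begin{lemma}\label{lem:invariant}
\begin{enumerate}
\item Every primitive class in $H_1(\mathbb T,\bZ)$ is represented by a simple closed curve in $\Sigma'$ whose preimage in $\Sigma$ is connected.
\item Let $\gamma\subset\Sigma$ be a simple closed curve with $w(\gamma)=0$ whose unoriented isotopy class is fixed by $\sigma$. Then $p_*[\gamma]=\pm\ell\alpha$ in $H_1(\mathbb T,\bZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two parallel curves in the given class which cut $\mathbb T$ into two annuli, each containing one hole. Their monodromies in $\bZ/\ell$ differ by $\pm1$. One of the two is nonzero, and it generates $\bZ/\ell$ because $\ell$ is prime.

(2) The curve $\gamma$ is not contractible, since $w(\gamma)\ne\pm2$. Lift a hyperbolic metric with geodesic boundary from $\Sigma'$, and replace $\gamma$ by its geodesic representative. Then $\sigma(\gamma)=\gamma$. Since the action is free, $\gamma$ is an $\ell$-fold cover of a simple closed curve $\gamma'\subset\Sigma'$, and $\ell w(\gamma')=w(\gamma)=0$. Now apply Lemma~\ref{lem:torus}.
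\end{proof}

\begin{notation}
Complete $\alpha$ to a basis $\alpha,\beta$ of $H_1(\mathbb T,\bZ)$. For $n\ge0$ define $x_n\in H^1(\mathbb T,\bZ)$ and $\rho_n\in H^1(\Sigma,\bZ)$ by
\[
x_n(\alpha)=4\ell n,\qquad x_n(\beta)=1,\qquad \rho_n=p^*(x_n|_{\Sigma'}).
\]
\end{notation}

\begin{lemma}\label{lem:diffeo}
There is a diffeomorphism $f$ of $\Sigma$, equal to the identity near the boundary, which preserves the line field up to homotopy and satisfies $(f^n)^*\rho_0=\rho_n$ for all $n\geq 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariant}(1), some curve of class $\beta$ has a connected preimage $c$. For any closed curve $\delta$ in $\Sigma$ one has
\[
p_*[c]=\ell\beta,\qquad \langle\delta,c\rangle=\langle p_*\delta,\beta\rangle .
\]
In particular $c$ is nonseparating, so $\Sigma\setminus c$ has genus $\ell-1\ge1$. Therefore there is a curve $c'$, disjoint from $c$, such that $c\cup c'$ is the whole boundary of a subsurface of genus one. Orient $c'$ so that it is homologous to $c$. By fact (2), $w(c')-w(c)=\pm4$. Put
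\[
f=T_c^{\,w(c')}\,T_{c'}^{\,-w(c)} .
\]
By fact (3), $w(f\delta)=w(\delta)$ and $[f\delta]=[\delta]\pm4\langle\delta,c\rangle[c]$ for every $\delta$. So $f$ preserves the line field up to homotopy, and
\[
\rho_0(f^n\delta)=x_0(p_*\delta)\pm4\ell n\,\langle p_*\delta,\beta\rangle .
\]
After replacing $f$ by $f^{-1}$ if necessary, the right side equals $x_n(p_*\delta)$.
\end{proof}

\section{Complexes over the gentle algebra}\label{sec:gentle}

Write $P_i=e_iG$ for the indecomposable projective modules. A reduced walk defines a complex of projectives, with a term $P_i$ at each end of a letter and with the letters as components of the differential. An open walk gives a \emph{string complex}. A primitive closed walk of winding number zero gives \emph{band complexes} $N_{\gamma,J}$, where one of the letters is multiplied by an invertible Jordan block $J$. Here $\gamma$ is the corresponding \emph{graded} closed curve, that is, the curve together with the choice of cohomological degrees. For a block of size one we write $N_{\gamma,\lambda}$.

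\begin{theorem}[{\cite{BM}, \cite[Thm.~4.3]{HKK}; \cite{ALP}, \cite[\S3]{OPS}}]\label{thm:known}
Over an algebraically closed field the following hold.
\begin{enumerate}
\item The indecomposable objects of $\Db(G)$ are the string and band complexes. Band complexes are classified by homotopy classes of primitive graded closed curves with an indecomposable local system.
\item The total space $\Ext^*(N_{\gamma,J},N_{\gamma,J})$ has dimension two if and only if $J$ has size one and $\gamma$ is homotopic to a simple curve. In this case it is spanned by the identity and by the class in $\Ext^1$ which deforms $\lambda$.
\end{enumerate}
\end{theorem}

For a thread $\omega$, let $E_\omega$ be the uniserial module with one basis vector for each vertex of $\omega$. Put $E=\bigoplus_\omega E_\omega$. Let $S_G=-\Lt_GG^*$ be the Serre functor. The first part of the next lemma is the computation of the invariant of \cite{AG} for our algebra.

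\begin{lemma}\label{lem:threads}
\begin{enumerate}
\item One has $S_G^3E\cong E[5]$.
\item $\RHom(N,E)$ is zero for a band complex $N$, and nonzero for a string complex.
\item If $S_G^2N\cong N[2]$, then $\RHom(N,E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Table~\ref{tab} gives the projective resolutions over $G_0$. The last column is obtained by replacing each projective with the corresponding injective. The same computation holds on the cover $Q$. So $S_G^3[-5]$ permutes the modules $E_\omega$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
module & resolution & image under the Serre functor\\
\hline
$E_{vt}$ & $P_4$ & $E_u$\\
$E_u$ & $P_3\xrightarrow{t}P_2\xrightarrow{a}P_1$ & $E_{ab}[2]$\\
$E_{ab}$ & $P_3\xrightarrow{b}P_2\xrightarrow{v}P_4\xrightarrow{u}P_1$ & $E_{vt}[3]$\\
\hline
\end{tabular}
\medskip
\caption{The thread modules over $G_0$}\label{tab}
\end{table}

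(2) The space $\Hom(P_i,E)=Ee_i$ has two basis vectors, one for each thread through $i$. A letter on $\omega$ matches the basis vectors belonging to $\omega$ at its two ends, and acts by zero on the others. In a closed reduced walk every basis vector is matched exactly once, so $\Hom(N,E)$ is acyclic. In an open walk two basis vectors remain unmatched.

(3) Applying $S_G^6$ gives $\RHom(N,E)\cong\RHom(N,E)[4]$. This complex is bounded, so it is zero.
\end{proof}

An integer weight on each arrow defines a $\bZ$-grading $G=\bigoplus_d G^{(d)}$, independent of the cohomological degree. Such a grading has a class in $H^1(Q,\bZ)=H^1(\Sigma,\bZ)$. The modules $E_\omega$ are gradable, and $G$ is a graded subalgebra of the product of matrix algebras $D=\bigoplus_\omega E_\omega^*\otimes E_\omega$.

\begin{lemma}\label{lem:sequence}
There is an exact sequence of graded $G$-bimodules
\[
0\to Z\to D\to G^*\to0
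\]
such that $Z$ is free of rank one on each side, $Z\otimes_GZ\cong G$ and $Z\otimes_GD\cong D$. All these maps preserve the grading.
\end{lemma}

\begin{proof}
Each idempotent $e_i$ is a sum $e_i'+e_i''$ of two diagonal matrix units in $D$. Put $z=\sum_i(e_i'-e_i'')$ and $Z=zG$. The element $z$ has weight zero and $z^2=1$. Conjugation by $z$ multiplies each path by a sign. So $Z=Gz$, and $Z$ has the stated properties.

The trace form of $D$ gives a surjection $D\to G^*$. It kills $Z$, because $\operatorname{tr}(zg)=0$ for all $g\in G$. If the thread $\omega$ has $m_\omega$ vertices, then
\[
\dim G=\tfrac12\sum m_\omega+\sum\tbinom{m_\omega}{2}=\tfrac12\sum m_\omega^2=\tfrac12\dim D .
\]
Hence the kernel is exactly $Z$.
\end{proof}

\begin{proposition}\label{prop:graded}
Give $G$ a grading of class $\rho_0$, and let $G_n$ be the same algebra with a grading of class $\rho_n$. Then there is a tilting complex $T_n$ of graded projective $G$-modules such that $\End(T_n)\cong G_n$ as graded algebras.
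\end{proposition}

\begin{proof}
We recall the construction of \cite[\S\S3.3--3.4]{HKK}, and keep track of the weights. A system of graded arcs on $\Sigma$ defines an $A_\infty$-category. Its morphisms are spanned by the identities and the boundary paths, and its higher products are given by polygons. The arcs indexed by the vertices of $Q$ form a generating system whose category is $G$.

Any two generating systems are connected by adding and deleting arcs. An added arc is isomorphic to the twisted complex formed by the other sides of a polygon. The differentials of this complex and the two inverse isomorphisms are the boundary paths at the corners of the polygon.

Represent $\rho_0$ by a map $\varphi\colon\Sigma\to\bR/\bZ$, and choose a real lift of $\varphi$ on every arc. Comparing the lifts along a boundary path gives this path an integer weight. The weights around a polygon add up to zero. Therefore all the products, twisted complexes and isomorphisms above are homogeneous, after shifting the weights of the arcs. It follows that the arcs of any generating system are represented by complexes of graded projective $G$-modules, with the weights of morphisms given by $\varphi$.

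Apply this to the image of the original system under the diffeomorphism $f^n$ of Lemma~\ref{lem:diffeo}. Since $f^n$ preserves the line field up to homotopy, the category of this system is again $G$, placed in cohomological degree zero. Its weights have class $(f^n)^*\rho_0=\rho_n$. The sum of its arcs is thus a tilting complex. By shifting the weights of the summands we can change the grading by any coboundary, so we obtain $G_n$.
\end{proof}

\section{Exceptional collections and their forms}\label{sec:forms}

For each $n\ge 0$, represent $x_n|_{\Sigma'}$ by weights on the arrows of $Q'$. Since $Q'$ has no oriented cycles, we can make these weights nonnegative by adding a coboundary. Pull them back to $Q$. This gives a nonnegative $\sigma$-invariant grading of $G$ of class $\rho_n$.

For a graded vector space $V$ put $\widetilde V=\bigoplus_dV^{(d)}\otimes\cO_{\bP^1}(d)$. This is an exact tensor functor. Applied to $G$ with the $n$-th grading, it gives a sheaf of algebras $\cA_n$ on $\bP^1$, locally isomorphic to $G\otimes\cO$. Put
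\[
B_n=\End_{\cA_n}\bigl(\cA_n\oplus\cA_n(1)\bigr).
\]

\begin{proposition}\label{prop:split}
The sheaves $\widetilde P_i$ and $\widetilde P_i(1)$, suitably ordered, form a full strong exceptional collection of length $16\ell$ in $\Db(\cA_n)$. For all $n$ one has
\[
\Db(\cA_n)\simeq\Db(B_n)\simeq\Db(\cA_0).
\]
\end{proposition}

\begin{proof}
The weights are nonnegative, so $H^1(\cA_n(j))=0$ for $j\ge-1$. Also, $\cO\oplus\cO(1)$ generates the derived category of $\bP^1$. Hence $\cA_n\oplus\cA_n(1)$ is a tilting object. Its summands form an exceptional collection because $Q$ has no oriented cycles.

Let $T_n$ be as in Proposition~\ref{prop:graded}. Then $\widetilde T_n$ is a complex of locally projective $\cA_0$-modules which is locally a generator. Its complex of local endomorphisms has only one cohomology sheaf, namely $\cA_n$ in degree zero. By the same argument, $\widetilde T_n\oplus\widetilde T_n(1)$ is a tilting object of $\Db(\cA_0)$ with endomorphism algebra $B_n$.
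\end{proof}

The automorphism $\sigma$ acts on $\cA_n$ and on $B_n$. Let $s$ generate $\operatorname{Gal}(K/k)$, and define
\[
\Lambda_n=(B_n\otimes_kK)^{\sigma\otimes s}.
\]
By Galois descent, $\Lambda_n\otimes_kK=B_n\otimes_kK$. It remains to distinguish the categories $\Db(\Lambda_n)$. In the next definition and the two lemmas after it, we work over an algebraic closure $\bar k\supset K$ and write $\cA$ for $\cA_n\otimes\bar k$. The Serre functor of $\Db(\cA)$ is
\[
S(M)=M\Lt_\cA\cA^\vee\otimes\cO(-2)[1].
\]

\begin{definition}
An object $M$ is a \emph{point object} if $S^2M\cong M[4]$ and the spaces $\Ext^i(M,M)$ have dimensions $1,2,1$ for $i=0,1,2$ and vanish otherwise.
\end{definition}

For a closed point $y\in\bP^1$, let $i_{y*}\colon\Db(G)\to\Db(\cA)$ be the direct image from the fibre. It depends on a basis of the fibre of $\cO(1)$. Changing this basis rescales the arrows, which only changes the parameter $\lambda$ of a band complex $N_{\gamma,\lambda}$.

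\begin{lemma}\label{lem:points}
The point objects of $\Db(\cA)$ are exactly the objects $i_{y*}N_{\gamma,\lambda}$, where $\gamma$ is a graded simple closed curve, $y\in\bP^1$ and $\lambda\in\bar k^*$.
\end{lemma}

\begin{proof}
Suppose that all derived fibres $M_y$ of an object $M$ satisfy $\RHom(M_y,E)=0$. Since $M_y\Lt_GE_\omega^*$ is dual to $\RHom(M_y,E_\omega)$, we get $M\Lt_\cA\widetilde D=0$. By Lemma~\ref{lem:sequence},
\[
M\Lt_\cA\cA^\vee\cong M\otimes_\cA\widetilde Z\,[1].
\]
The object $M\otimes_\cA\widetilde Z$ is also killed by $\widetilde D$, so we may repeat this step. We obtain
\begin{equation}\label{eq:serre}
S^2M\cong M\otimes\cO(-4)[4].
\end{equation}
By Lemma~\ref{lem:threads}(2) this applies to $M=i_{y*}N$ for a band complex $N$, and gives $S^2M\cong M[4]$. For any $N$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Ext^j(i_{y*}N,i_{y*}N)=\Ext^j(N,N)\oplus\Ext^{j-1}(N,N).
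\end{equation}
So the listed objects are point objects, by Theorem~\ref{thm:known}(2).

Conversely, let $M$ be a point object. Then $S_G^2M_y\cong M_y[2]$ for every $y$. By Lemma~\ref{lem:threads}, each $M_y$ is a direct sum of band complexes, and \eqref{eq:serre} holds. Hence $M\cong M\otimes\cO(-4)$, and the cohomology sheaves of $M$ have finite support. Since $M$ is indecomposable, it is supported at one point $y$.

A local coordinate at $y$ acts on $M$ as a nilpotent element of $\End(M)=\bar k$, that is, as zero. Taking its cone gives
\[
i_{y*}M_y\cong M\oplus M[1].
\]
Trivialize $\cA$ near $y$. On objects supported at $y$, the functor of global sections to $\Db(G)$ is a left inverse of $i_{y*}$ and kills no nonzero object. So $i_{y*}$ preserves indecomposability. By the Krull--Schmidt property, $M\cong i_{y*}N$ for an indecomposable summand $N$ of $M_y$. This is a band complex, and $\Ext^*(N,N)$ has dimension two by \eqref{eq:kunneth}. Now apply Theorem~\ref{thm:known}(2).
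\end{proof}

By \cite[Cor.~3.22]{TV}, the objects $M$ of a smooth and proper DG category with $\Ext^{<0}(M,M)=0$ and $\End(M)=\bar k$ form a $\mathbb G_m$-gerbe over an algebraic space locally of finite type. Its tangent space at $M$ is $\Ext^1(M,M)$. Let $\mathcal M_n$ be this algebraic space for $\Db(\cA)$.

\begin{lemma}\label{lem:components}
The point objects are the closed points of an open subspace of $\mathcal M_n$. Its connected components $L_\gamma$ are indexed by the isotopy classes of graded simple closed curves. The component $L_\gamma$ is the complement of the zero section in a line bundle of degree $\pm\rho_n(\gamma)$ on $\bP^1$. In particular,
\[
\Pic L_\gamma\cong\bZ/\rho_n(\gamma)\bZ .
\]
\end{lemma}

\begin{proof}
Regard $N_{\gamma,\lambda}$ as a complex over $G\otimes\bar k[\lambda^{\pm1}]$. Choose the weights of its terms so that all letters except the one multiplied by $\lambda$ are homogeneous. The signed sum of the weights of the letters is $\rho_n(\gamma)$. So the whole complex is graded if $\lambda$ is given the appropriate weight $\pm\rho_n(\gamma)$.

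The functor $V\mapsto\widetilde V$ turns $\bar k[\lambda^{\pm1}]$ into the sheaf of functions on the punctured line bundle $L_\gamma$ in the statement. It turns the complex into a complex of modules over the pullback of $\cA$ to $L_\gamma$. Its direct image under the graph embedding $L_\gamma\to L_\gamma\times\bP^1$ is a family of objects of $\Db(\cA)$. By Theorem~\ref{thm:known}(1), each $i_{y*}N_{\gamma,\lambda}$ occurs in it exactly once.

The resulting map $L_\gamma\to\mathcal M_n$ is bijective on tangent spaces. Indeed, varying $\lambda$ and $y$ gives the two summands of \eqref{eq:kunneth} for $j=1$. Since $L_\gamma$ is smooth, the map is an isomorphism on completed local rings. It is injective on closed points, so it is an open immersion. The images are connected and pairwise disjoint, and by Lemma~\ref{lem:points} they contain all point objects.
\end{proof}

Extend $s$ to an automorphism of $\bar k$. Twisting modules by the ring automorphism $1\otimes s$ of $\Lambda_n\otimes_k\bar k$ gives a permutation $\Theta$ of the isomorphism classes of objects in $\Db(\Lambda_n\otimes_k\bar k)$. Call a component $L_\gamma$ \emph{stable} if $\Theta$ preserves its set of closed points.

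\begin{proposition}\label{prop:stable}
Let $n\ge1$. Stable components exist, and each of them has Picard group of order $4\ell^2n$.
\end{proposition}

\begin{proof}
Under the identification $\Lambda_n\otimes_k\bar k=B_n\otimes_k\bar k$, the automorphism $1\otimes s$ becomes $\sigma\otimes s$. The latter is induced by the automorphism $\sigma\otimes s$ of the pair $(\bP^1_{\bar k},\cA)$. The action of $s$ changes $y$ and $\lambda$ but not $\gamma$, and $\sigma$ acts on walks by the deck transformation. So $L_\gamma$ is stable if and only if the class of the graded curve $\gamma$ is fixed by $\sigma$.

By Lemmas~\ref{lem:torus} and~\ref{lem:invariant}(1), there is a simple closed curve of class $\alpha$ in $\Sigma'$ which has winding number zero and a connected preimage. Grade it and pull it back to $\Sigma$. This gives a stable component. For any stable component, Lemma~\ref{lem:invariant}(2) gives
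\[
\rho_n(\gamma)=\pm\ell\,x_n(\alpha)=\pm4\ell^2n .
\]
The statement follows from Lemma~\ref{lem:components}.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $K/k$ be a cyclic extension of prime degree $\ell$. The $k$-algebras $\Lambda_n$, $n\ge1$, are finite-dimensional, have finite global dimension, and have 16 simple modules. The categories $\Db(\Lambda_n\otimes_kK)$ are all equivalent, and they have a full strong exceptional collection of length $16\ell$. The categories $\Db(\Lambda_n)$ are pairwise inequivalent.
\end{theorem}

\begin{proof}
The algebra $B_n$ is directed, so $B_n$ and $\Lambda_n$ have finite global dimension. The automorphism $\sigma$ permutes the $16\ell$ simple $B_n$-modules freely, so the semisimple quotient of $\Lambda_n$ is $K^{16}$. The statement over $K$ is Proposition~\ref{prop:split}.

Suppose that $\Db(\Lambda_m)\simeq\Db(\Lambda_n)$. By Rickard's theorem \cite{Ri}, there is an equivalence given by a complex of bimodules. Extend it to $\bar k$. It induces an isomorphism $\mathcal M_m\cong\mathcal M_n$. This isomorphism preserves point objects, because equivalences commute with Serre functors. It commutes with $\Theta$, because the complex of bimodules is defined over $k$. So it maps a stable component isomorphically onto a stable component. By Proposition~\ref{prop:stable}, $4\ell^2m=4\ell^2n$.
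\end{proof}

\section{Further remarks}

Infinitely many forms exist over any field $k$ which is not separably closed. Choose a nontrivial finite Galois extension $K/k$, and let $k'$ be the fixed field of a subgroup of prime order. Construct the algebras $\Lambda_n$ for $K/k'$, and regard them as $k$-algebras. Then $\Lambda_n\otimes_kK$ is a product of $[k':k]$ copies of $B_n\otimes K$, so its derived category does not depend on $n$. A $k$-linear derived equivalence between $\Lambda_m$ and $\Lambda_n$ induces an automorphism of their centre $k'$. For a given $m$ and a given automorphism, Theorem~\ref{thm:main} allows at most one $n$. Hence the $\Lambda_n$ still fall into infinitely many classes.

The proof of Proposition~\ref{prop:stable} also applies to the linear automorphism $\sigma$ in place of $\Theta$. Thus, over any algebraically closed field, the derived Picard group of $B_0$ has infinitely many conjugacy classes of elements of order $\ell$.

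Our categories are not presented as derived categories of varieties, and the argument does not answer the geometric version of the problem.

\begin{question}
Is there a smooth projective variety over a finite field whose derived category has infinitely many forms that split over one finite extension?
\end{question}

\end{document}
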